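# Maximum-Weight Disjoint Paths in Series-Parallel Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naves, Shepherd and Xia gave a 224-approximation for maximum-weight edge-disjoint paths and all-or-nothing flow in capacitated outerplanar graphs. We extend the constant-factor guarantee to all graphs of treewidth at most two, with arbitrary requests, weights and integer capacities, and with no congestion. For outerplanar graphs we lower the ratio to 20. Both guarantees hold against the multicommodity flow relaxation.

## 1. Introduction

An instance consists of an undirected graph $G$ with positive integer capacities $u$, and $k$ requests $(s_i,t_i)$ with $s_i\ne t_i$ and weights $w_i\ge0$. In the *edge-disjoint paths* problem (EDP) we select requests of maximum total weight and route each on one path, using each edge $e$ at most $u(e)$ times. In *all-or-nothing flow* (ANF), a selected request may split its unit of flow.

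Let $\mathcal P_i$ be the set of simple $s_i$–$t_i$ paths, labelled by $i$. Both optima are at most

$$\mathrm{LP}=\max\Big\{\sum_i\sum_{P\in\mathcal P_i}w_ix_P\;:\;\sum_{P\in\mathcal P_i}x_P\le1\ \ \forall i,\quad \sum_{P\ni e}x_P\le u(e)\ \ \forall e,\quad x\ge0\Big\}.$$

An optimal $x$ with polynomial support can be found in polynomial time. For our algorithms we may assume that $G$ is connected and that $u(e)\le k$.

### Previous results

- **Trees.** Chekuri, Mydlarz and Shepherd [5] route weight $\mathrm{LP}/4$. Harb [12] recently improved this to $2\,\mathrm{LP}/5$.
- **Outerplanar graphs.** Naves, Shepherd and Xia [13] obtain ratio 224, using a spanning tree that approximates all cuts within a factor 14. Applying Harb's rounding directly on their tree gives ratio $14\cdot\frac52=35$. We have not seen this combination stated, but we take 35 as the bound to beat.
- **Treewidth $q$.** For unit weights, Chekuri, Naves and Shepherd [6] obtain ratio $O(q3^q)$, and Ene, Mnich, Pilipczuk and Risteski [9] obtain $O(q^3)$. Grouping weights by powers of two then gives $O(q^3\log k)$ for general weights; see also [4]. To our knowledge, no constant ratio was known for weighted EDP or ANF even when $q=2$.

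Constant ratios are also known when $G$ together with the request edges is planar [14]. Here the requests are unrestricted.

### New results

**Theorem 1.** If $G$ has treewidth at most two (equivalently, no $K_4$ minor), a feasible integral routing of weight at least $\mathrm{LP}/(2\cdot10^5)$ can be found in deterministic polynomial time.

**Theorem 2.** If $G$ is outerplanar, a feasible integral routing of weight at least $\mathrm{LP}/20$ can be found in polynomial time.

Both theorems apply to EDP and to ANF. Theorem 1 is the main result, and we have not optimized its constant. Treewidth three and above remains open. Theorem 2 follows by lowering the factor 14 of [13] to 8.

**Theorem 3.** Every connected outerplanar graph with positive integer capacities $u$ has a spanning tree $T$ with positive integer capacities $b$ such that
$$\tfrac18\,u(\delta_G(S))\le b(\delta_T(S))\le u(\delta_G(S))\qquad\text{for all }S\subseteq V(G).$$

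Such a spanning tree cannot be used to prove Theorem 1. Suppose these inequalities hold with $\rho$ in place of 8. Fundamental cuts give $\sum_{yz\in E(G)}u(yz)\,\mathrm{dist}_T(y,z)\le\rho\, b(T)$, and singleton cuts give $b(T)\le u(E(G))$. So $T$ has average stretch at most $\rho$. In the diamond graphs on $n$ vertices, which are series-parallel, this forces $\rho=\Omega(\log n)$ [11].

### Method

We build a forest that depends on the LP solution, and replace each LP path by at most three upward paths in it (Section 3). Heavily used parts of the forest are served by reserved edge-disjoint paths of $G$. Lightly used parts are served by walks that overlap in a controlled way (Section 4). The resulting conflict graph is sparse (Section 5).

Several ideas are borrowed. Bins come from [5], and fractional local ratio comes from [1]. Pushing a request to one vertex of a 2-separator appears in [7]. Bounding overlap by repeatedly splitting paths between two routes is inspired by [2]. Theorem 3 is an integer version of Gupta's algorithm [10], applied in the planar dual as in [13].

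## 2. A normal form

A *piece* is a network with two distinct *ports* and a capacity $c$. There are two kinds, defined recursively.

- A **bundle** is either a single edge of capacity 0 or 1 (an *atomic* bundle), or a parallel composition of chains, **at least two of which have positive capacity**. In the second case its capacity is the sum of their capacities, and hence is at least 2.
- A **chain** is a series composition of bundles $B_1,\dots,B_m$ with $m\ge1$, where $B_j$ has ports $v_{j-1},v_j$. Its ports are $v_0,v_m$, its *joints* are $v_1,\dots,v_{m-1}$, and its capacity is $\min_j c(B_j)$.

The pieces of a network form its decomposition tree. We write $W'\subseteq W$ if $W'$ is $W$ or a descendant of $W$. The bundles *of* a chain, and the chains *of* a bundle, are its children. Pieces that share an edge are nested.

The vertices of $W$ other than its ports are *interior*. They are exactly the joints of the chains $K\subseteq W$, and all edges incident with them belong to $W$. Every vertex other than the root's ports is a joint of exactly one chain.

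**Lemma 4.** To prove Theorem 1, we may assume that $G$ is a chain whose first and last bundles are edges of capacity 0, and whose ports are not terminals.

*Proof.* Replace each edge $e$ by $u(e)$ parallel unit edges. Each block of $G$ is two-terminal series-parallel with respect to the ends of any of its edges [8]. As all its capacities are positive, it is a chain with those ends as ports.

Root the block structure at a vertex $y_0$. Working upward, define for each vertex $y$ a bundle $N(y)$ with ports $y',y''$. It consists of $k+1$ parallel unit edges $y'y''$, called *links*, and one further chain for each child block $C$ of $y$. That chain is built as follows.

1. Write $C$ as a chain from $y$ to a neighbour $v$ of $y$.
2. Rename $y$ as $y'$, and append an edge $vy''$ of capacity 0.
3. Each vertex $z\ne y$ of $C$ is now a joint. Split it into $z',z''$, and insert $N(z)$ between the two bundles that met at $z$.

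Chains of positive capacity keep positive capacity, so $N(y)$ is a bundle. Finally, put an edge of capacity 0 in series on each side of $N(y_0)$, and move every terminal $y$ to $y'$.

A simple path of $G$ lifts to a simple path using at most one link per vertex. The total flow is at most $k$, so the links can carry it, and LP does not decrease. Conversely, contracting the links turns edge-disjoint paths into edge-disjoint walks of $G$. ∎

Fix an optimal solution $x$ in this network. An *LP path* is a path $P$ with $x_P>0$. We call $x_P$ the *mass* of $P$ and of each object (half or leg) derived from it.

## 3. Three legs for each path

Each bundle carries two formal *arcs*, one in each direction between its ports. The arcs *of* a chain $K$ are those on its bundles $B_1,\dots,B_m$. They form two directed paths, from $v_0$ to $v_m$ and back. The *successor* of an arc is the next arc on its directed path.

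The last arc of each of these paths is *final*. Suppose its head $z$ is a joint of a chain $K'$, so that $K'\supsetneq K$. We may then choose, as its successor, one of the two arcs of $K'$ leaving $z$. For any such choices, the successor relation is a rooted forest on the arcs.

A *leg* is a sequence of arcs, each the successor of the previous one. It describes a walk whose steps are bundles. The chains met along a leg are nested and increasing.

For a piece $W$, let $\mathrm{Out}(W)$ be the set of arcs that leave a port $z$ of $W$ and belong to the chain of which $z$ is a joint. Thus $|\mathrm{Out}(W)|\le4$. We will use the following property.

> **(Out)** If a leg contains an arc of a chain $\subseteq W$, and later an arc of a chain $\not\subseteq W$, then the first such later arc is in $\mathrm{Out}(W)$.

Indeed, the tail of that arc is a vertex of $W$ and a joint of the arc's chain. Since this chain is not contained in $W$, the tail is a port of $W$.

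**Lemma 5.** We can choose the successors, and at most three pairwise arc-disjoint legs for each LP path $P$, so that the following hold.

(a) The legs of $P$, suitably reversed and concatenated, form a walk between the ends of $P$.

(b) Let $X(B)$ be the sum, over the two arcs on $B$, of the mass of the legs containing that arc. There is a function $\Phi$ on pieces with $0\le\Phi\le 9c$ such that
$$\Phi(B)=\sum_{K\text{ chain of }B}\Phi(K)\quad\text{for every non-atomic bundle }B,\tag{1}$$
$$\Phi(K)+X(B)\le\Phi(B)\quad\text{for every bundle $B$ of a chain $K$.}\tag{2}$$

*Proof.* **Halves.** The *top chain* of $P$ is the smallest chain whose interior contains all vertices of $P$. The path contains a joint of its top chain, since otherwise it would lie in the interior of a smaller chain. Split $P$ at such a joint into two *halves*, each directed from its terminal to the joint. A half may be trivial.

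A half *escapes* a piece $W$ if its terminal is interior to $W$ and $W$ is strictly contained in its top chain. The half then reaches a port of $W$. The first port it reaches is its *exit* from $W$.

**Construction.** We grow one leg for each half, initially empty and starting at its terminal. A half *stands* at the vertex where its leg currently ends. We process the chains bottom-up. After $K$ is processed, every half escaping $K$ will stand at a port of $K$.

Let $K$ have vertices $v_0,\dots,v_m$ as in Section 2. A half is *active* if its terminal is interior to $K$ and its top chain contains $K$. There are two kinds of active half. Either its terminal is a joint of $K$ and its leg is empty, or it escapes a bundle of $K$, called its *home*, and stands at a port of that bundle.

- **R1.** If $K$ is the top chain of $P$, the legs of its two halves are finished. A third leg runs along $K$ between the vertices where they stand.

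All other active halves escape $K$.

- **R2.** A half whose terminal is a joint of $K$ moves along $K$ to its exit from $K$.
- **R3.** A half standing at $v_0$ or $v_m$ stays there.
- **R4.** The remaining halves stand at joints. Group them by the last arc of their legs, which is a final arc. The members of a group have a common home, lying immediately to the left or right of their joint. If at least $2/3$ of the group's mass has its exit from $K$ on the side of the home, send the whole group in that direction. Otherwise send the whole group in the opposite direction. This fixes the successor of the final arc, and the group moves along $K$ to a port.

**The function $\Phi$.** A half escaping $K$ is *misplaced in $K$* if, just after $K$ is processed, it does not stand at its exit from $K$. It is misplaced in a bundle if it is misplaced in one of that bundle's chains. Let $\mu(W)$ be the mass of the halves misplaced in $W$.

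A path *crosses* $W$ if it contains a port-to-port subpath inside $W$. A simple path has at most one such subpath. Let $\tau(W)$ be the mass of the LP paths crossing $W$, and put
$$\Phi=9\tau+3\mu.$$

Both $\tau$ and $\mu$ add over the chains of a bundle, which gives (1). On an atomic bundle, $\mu=0$ and $\tau\le c$. So $\Phi\le9c$ follows by induction from (1) and (2). It remains to prove (2), which reads
$$X(B)+3\mu(K)\le 9\big(\tau(B)-\tau(K)\big)+3\mu(B).\tag{3}$$

**Proof of (3).** Assign the following budgets per unit of mass:

- 3 to each half misplaced in $B$;
- 9 to each half that escapes $K$ and crosses $B$ on the way to its exit from $K$;
- 9 to each LP path that has top chain $K$ and crosses $B$.

The crossings in the last two items are distinct, and none is part of a crossing of $K$. Hence the total budget is at most the right side of (3).

For the left side, a leg costs 1 per unit of mass if it moves over $B$, and a half costs 3 per unit of mass if it is misplaced in $K$.

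For an active half, let $a$ be the vertex where it stands before $K$ is processed. Let $a^*$ be the first of $v_0,\dots,v_m$ on the half itself. Either $a=a^*$, or the half is misplaced in its home and $a,a^*$ are the two ports of the home. This gives:

> **(∗)** If a half escapes $K$ and $B$ lies between $a$ and its exit from $K$, then its budget is at least 3. If moreover $B$ is not its home, its budget is at least 9.

We check each rule.

*R1.* Suppose the third leg of $P$ moves over $B$. Then either a half of $P$ is misplaced in $B$, or $B$ lies between the two vertices $a^*$. In the second case $P$ crosses $B$, because $P$ lies in $K$. Either budget covers the cost 1.

*R2.* The half is not misplaced in $K$. If it moves over $B$, then (∗) covers the cost 1.

*R3.* The half does not move. If it is misplaced in $K$, its exit is the opposite port, and (∗) covers the cost 3.

*R4.* Let the group have mass $M=M_++M_-$, where $M_+$ is the mass whose exit is in the chosen direction.

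If the group moves away from $B$, the cost is $3M_-$, and (∗) provides this budget.

If it moves over $B$, the cost is $M+3M_-$. When it was sent toward its home, $M_+\ge 2M/3$, so the cost is at most $2M\le3M_+$. When it was sent away from its home, $M_+>M/3$ and $B$ is not its home, so the cost is at most $3M\le9M_+$. In both cases (∗) covers the cost. This proves (3).

**Disjointness.** The third leg of $P$ uses only arcs of the top chain, and the other two legs use none of these. If those two share an arc, cut both just before their first common arc and discard the third leg. This preserves (a) and does not increase $X$. ∎

We ignore empty legs from now on. Since $X\le 9c$, no leg uses an edge of capacity 0.

## 4. Realizing the legs in the graph

### Bins

Put $\beta=972$. An arc is *heavy* if the legs containing it have total mass greater than $\beta$, and *light* otherwise.

We partition the legs through each arc into *bins*, processing the forest from its leaves. At an arc $\alpha$, take the bins of its predecessors and remove the legs that have ended. Discard empty bins, and add a singleton bin for each leg starting at $\alpha$. While two bins have combined mass at most $\beta$, merge them.

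Every bin has mass at most $\beta$. Two legs that share a bin continue to share one until one of them ends.

A heavy arc has at least two bins, and any two of them have combined mass greater than $\beta$. So their average mass exceeds $\beta/2$. Let $h(B)$ be the total number of bins at the heavy arcs on $B$. Then either $h(B)=0$ or $2\le h(B)\le2X(B)/\beta$. Define
$$H(B)=\begin{cases}6\,(h(B)+4)&\text{if }h(B)>0,\\0&\text{otherwise.}\end{cases}$$

Then $H(B)\le18h(B)\le X(B)/27$. The function $\Psi=\Phi/27$ is additive as in (1), and satisfies
$$0\le\Psi\le c/3,\qquad \Psi(K)+H(B)\le\Psi(B)\quad\text{for every bundle $B$ of $K$}.\tag{4}$$
In particular, $H(B)=0$ when $B$ is atomic.

### Reserved paths and free paths

**Lemma 6.** In every non-atomic bundle $B$ we can choose $H(B)$ *reserved* port-to-port paths and one *free* port-to-port path $F(B)$, all using only edges of capacity 1, such that:

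(a) the reserved paths of all bundles are pairwise edge-disjoint;

(b) no free path shares an edge with a reserved path;

(c) for every chain $K$, there are at most three bundles $B\supseteq K$ for which $F(B)$ uses an edge of $K$.

*Proof.* We route top-down. A path sent through a chain is sent through all its bundles. A path sent through a non-atomic bundle is assigned to one of its chains.

**Reserved paths.** Let $r(W)$ be the number of reserved paths sent through $W$. Thus $r=0$ at the root, and $r(B)=r(K)+H(B)$ for a bundle $B$ of $K$. Put $\varepsilon=r-\Psi$. We maintain $\varepsilon<1$, that is, $r\le\lceil\Psi\rceil$. By (4),
$$\varepsilon(B)\le\varepsilon(K)\quad\text{for every bundle $B$ of $K$}.\tag{5}$$

At a non-atomic bundle $B$, take its chains $K'$ in nonincreasing order of capacity. Fill each with $\lceil\Psi(K')\rceil$ paths before moving to the next, until the paths run out. There is room because $r(B)\le\lceil\Psi(B)\rceil\le\sum_{K'}\lceil\Psi(K')\rceil$. Each edge receives at most $\lceil c/3\rceil=c$ paths, which proves (a).

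**Open chains.** Call a piece *open* if $r<c$. Every piece with $c\ge2$ is open, because $\lceil c/3\rceil<c$. Hence every non-atomic bundle has an open chain. Call the bundle *tight* if it has exactly one.

We claim that if $B$ is tight, with open chain $K$, then
$$\varepsilon(K)<\tfrac13\le\varepsilon(B).\tag{6}$$

Every other chain of $B$ has $r=c\in\{0,1\}$, and hence $\varepsilon\ge 2c/3$. At least one of them has $c=1$, by the definition of a bundle. Since $\varepsilon$ adds over the chains of $B$,
$$1>\varepsilon(B)\ge\varepsilon(K)+\tfrac23 .$$
This gives the first inequality of (6).

If $c(K)\ge2$, then $K$ was filled before that chain of capacity 1 received its path, so $\varepsilon(K)\ge0$. If $c(K)=1$, then $\varepsilon(K)\ge-\frac13$. In both cases the second inequality follows.

By (5) and (6), **the open chain of a tight bundle has no tight bundle**.

**Free paths.** Each non-atomic bundle adds its own free path to those sent through it. A tight bundle sends all of them into its open chain. Any other non-atomic bundle divides them as evenly as possible between two open chains.

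By induction, every chain receives at most three free paths, and at most two if it has a tight bundle. Indeed, a tight bundle then holds at most three paths, and passes them to a chain with no tight bundle. Any other non-atomic bundle holds at most four, and passes at most two to each chain. This proves (c).

Free paths enter only open chains. An open chain with an atomic bundle has $c=1$ and $r=0$. So that edge has capacity 1 and lies on no reserved path. This proves (b). ∎

### Light walks

The *light part* of a leg is its initial segment up to and including its last light arc. It is empty if the leg has no light arc. All arcs after the light part are heavy.

Although a light part may contain heavy arcs, we have:

> **(Mass)** For every arc $\alpha$, the legs whose light part contains $\alpha$ have total mass at most $\beta$.

Indeed, all these legs contain the first light arc among $\alpha$ and its iterated successors.

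The *light walk* of a leg is obtained from its light part by replacing each arc on a bundle $B$ with the edge $B$ itself if $B$ is atomic, and with $F(B)$ otherwise. If the light part uses an atomic bundle, the last one it uses is the leg's *critical edge*.

For every $B$ with $h(B)>0$, colour its reserved paths with the colours $1,\dots,6$, using each colour $h(B)+4$ times. An LP path has at most three critical edges, and each lies on at most one reserved path. So each LP path has at least three colours that appear on none of its critical edges.

By averaging, there is a colour such that the LP paths whose critical edges avoid it contribute at least $\mathrm{LP}/2$ to the objective. **Keep only those LP paths, and only the reserved paths of that colour.** The legs, bins and free paths are not recomputed.

**Lemma 7.** Consider legs of kept LP paths whose light parts are pairwise arc-disjoint. For each bundle $B$, at most four kept reserved paths of $B$ share an edge with the light walks of these legs.

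*Proof.* Fix a leg whose light walk shares an edge with a kept reserved path $R$ of $B$. Let $e_1,\dots,e_p$ be the atomic bundles used by its light part, in order, and let $K_1\subseteq\dots\subseteq K_p$ be their parent chains. By Lemma 6(b), $R$ contains some $e_i$, and so $K_i\subseteq B$.

Let $j$ be the largest index with $K_j\subseteq B$. The path $R$ uses the edge $e_i$ of $K_j$, so it was sent through $K_j$. Therefore it contains $e_j$. The index $j$ does not depend on $R$, so by Lemma 6(a) this leg meets only one kept reserved path of $B$.

The critical edge $e_p$ lies on no kept reserved path, so $j<p$. By (Out), the light part contains an arc of $\mathrm{Out}(B)$. At most four arc-disjoint light parts can do so. ∎

## 5. Proof of Theorem 1

Two legs *conflict* if they share a bin at some arc, or if their light walks share an edge.

**Lemma 8.** The conflicts can be oriented so that each leg points to legs of total mass at most $17\beta$.

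*Proof.* If two legs share a bin, orient the conflict away from one that ends first. The other leg is in its bin at its last arc. Such conflicts therefore contribute mass at most $\beta$ for each leg.

For a leg $\ell$ with a nonempty light part, let $K_\ell$ be the chain of the last arc of that part. The light walk lies in $K_\ell$. Let $B_\ell$ be the leftmost bundle of $K_\ell$ containing an edge of the walk.

Suppose the light walks of $\ell$ and $\ell'$ share an edge. Then $K_\ell$ and $K_{\ell'}$ are nested. Name the legs so that one of the following two cases holds, and orient the conflict from $\ell$ to $\ell'$.

*Case 1: $K_\ell\subsetneq K_{\ell'}$.* The shared edge comes from an arc of the light part of $\ell'$, on a bundle $B'$ nested with $K_\ell$. If $B'\supseteq K_\ell$, then $F(B')$ uses an edge of $K_\ell$. By Lemma 6(c), there are at most three such bundles, carrying six arcs. If $B'\subseteq K_\ell$, then by (Out) the light part of $\ell'$ contains one of the at most four arcs of $\mathrm{Out}(K_\ell)$.

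*Case 2: $K_\ell=K_{\ell'}$, and $B_{\ell'}$ is not to the right of $B_\ell$.* The shared edge is in $B_\ell$ or to its right. The light walk of $\ell'$ is connected and lies in $K_\ell$, so it has an edge in $B_\ell$. Hence its light part contains one of the two arcs on $B_\ell$, or an arc of a chain inside $B_\ell$. In the latter case it also contains an arc of $\mathrm{Out}(B_\ell)$, by (Out).

Thus the light part of $\ell'$ contains one of at most $6+4+2+4=16$ arcs determined by $\ell$. By (Mass), such legs have total mass at most $16\beta$. ∎

**Selection.** Form a graph on the kept LP paths. Two paths are adjacent if they belong to the same request or have conflicting legs. Write $N[P]$ for the closed neighbourhood of $P$, and put $D=1+102\beta=99145$.

Each request has mass at most 1, and each path has at most three legs. So for every nonempty set $U$ of kept paths, Lemma 8 gives
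$$\sum_{P\in U}x_P\,x(N[P]\cap U)\le(1+2\cdot3\cdot17\beta)\,x(U)=D\,x(U).$$
Hence some $P\in U$ has $x(N[P]\cap U)\le D$.

Give each path the weight of its request, and apply fractional local ratio [1]:

1. Delete the paths of nonpositive weight. If none remain, return $\emptyset$.
2. In the remaining set $U$, choose $P$ with $x(N[P]\cap U)\le D$. Let $w'$ equal $w_P$ on $N[P]\cap U$ and 0 elsewhere.
3. Recurse on $U$ with weights $w-w'$. Add $P$ to the returned set if it stays independent, and return the result $I$.

The set $I$ meets $N[P]\cap U$, so $w'(I)\ge w_P\ge w'\cdot x/D$. By induction, and since $(w-w')_P=0$, the same inequality holds on $U$ for $w-w'$. Step 1 does not decrease $w\cdot x$. Adding the two inequalities gives
$$w(I)\ge \frac{w\cdot x}{D}\ge\frac{\mathrm{LP}}{2D}\ge\frac{\mathrm{LP}}{2\cdot10^5},$$
where $w\cdot x$ is taken over the kept paths.

**Routing.** The paths in $I$ belong to distinct requests. Route the light parts of their legs along their light walks. Walks belonging to different members of $I$ are edge-disjoint, because $I$ is independent.

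These light parts are pairwise arc-disjoint. For legs of the same path, this is part of Lemma 5. For legs of different paths, a common arc would give a common edge. So by Lemma 7, each bundle $B$ has at least $h(B)$ kept reserved paths that are edge-disjoint from all these light walks.

Each bin contains at most one leg of a member of $I$. Thus the heavy arcs on $B$ are used at most $h(B)$ times in total. Give each use outside a light part its own reserved path from those just found.

By Lemmas 5(a) and 6(a), every selected request now has a walk between its terminals, and walks of different requests are edge-disjoint. Shortcut the walks to paths. Every step takes deterministic polynomial time. ∎

## 6. Outerplanar graphs

### Proof of Theorem 3

Every edge of $\delta_G(S)$ lies in the fundamental cut of some edge of $\delta_T(S)$. Also, every cut is a disjoint union of bonds (minimal cuts). So it suffices to ensure that:

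(i) $b(C\cap T)\le u(C)$ for every bond $C$;

(ii) the fundamental cut of each $e\in T$ has capacity at most $8b(e)$.

Both conditions can be checked block by block. Merge parallel edges, and put $b=u$ on bridges. We may thus assume that $G$ is 2-connected.

Take the planar dual of an outerplanar embedding, and split the outer-face vertex into one leaf for each outer edge. The result is a tree $\Delta$ whose leaf-to-leaf paths correspond to the bonds of $G$. Subdivide the dual of each edge $e$ into $u(e)$ unit edges, and root $\Delta$ at a leaf.

For a unit edge $f$, let $d(f)$ be the length of a shortest downward path that starts with $f$ and ends at a leaf. Put $g(f)=\lceil d(f)/2\rceil$. Mark the edge at the root and process it, where processing an edge $f$ means the following.

- If $d(f)=1$, stop.
- Otherwise, the *followers* of $f$ are the edges below $f$ whose upper ends are at distance $g(f)$ from the upper end of $f$. Since $1\le g(f)<d(f)$, every downward path from $f$ to a leaf contains exactly one follower. Leave one follower on a shortest such path unmarked, and mark all the others. Process every follower.

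Delete the marked edges. Each component then contains exactly one leaf. Indeed, the root is isolated, and from any processed edge $f$ the successive unmarked followers lead to a single leaf. That leaf is at distance $d(f)$ from the upper end of $f$.

In particular, each original dual edge contains at most one mark. The original dual edges without a mark form a spanning tree of the planar dual once the leaves are identified. So the edges of $G$ whose duals contain a mark form a spanning tree $T$. If $f$ is the mark on the dual of $e$, put $b(e)=g(f)$.

*Proof of (i).* A leaf-to-leaf path consists of one or two downward paths ending at leaves. Assign to each marked edge $f$ on it the $g(f)$ consecutive downward edges of the path starting with $f$. These edges exist because $g(f)\le d(f)$, and they include no other processed edge. The assigned sets are therefore disjoint, which gives (i).

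*Proof of (ii).* The fundamental cut belonging to a mark is the path between the leaves of the two components that the mark joins. For the mark $f$ at the root, its length is $d(f)\le2g(f)$.

Any other mark $f'$ is a follower of some edge $f$, and
$$d(f')\ge d(f)-g(f)=\lfloor d(f)/2\rfloor.$$
Hence $d(f)-1\le 2d(f')$ and $g(f)-1\le d(f')$. Walking through the lower end of $f$, we see that the two leaves are at distance at most
$$(d(f)-1)+(g(f)-1)+d(f')\le4d(f')\le8g(f').\qquad∎$$

*Remark.* The constant 8 is best possible. By the same duality, a spanning-tree cut approximator with factor $\rho$ gives a weighted tree on the leaves of $\Delta$ that preserves their distances with distortion $\rho$. For complete binary trees, Chan, Xia, Konjevod and Richa [3] show that this requires $\rho\ge8-o(1)$.

### Proof of Theorem 2

We use two known results.

- **Harb [12].** In a tree with positive integer capacities, given a feasible LP solution, one can find in polynomial time a feasible integral routing with at least $2/5$ of its weight.
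- **Naves, Shepherd and Xia [13].** Let $G$ have integer capacities $u$, and let $J$ be a demand multigraph with $G+J$ outerplanar. If $|\delta_J(S)|\le u(\delta_G(S))$ for all $S$, then $J$ is integrally routable in $G$. Their proof finds the routing in time polynomial in the graph size, total capacity and total demand.

Construct $(T,b)$ by Theorem 3. This takes polynomial time, since $u\le k$. In an optimal LP solution for $G$, the requests separated by the fundamental cut of $e\in T$ have total flow at most $8b(e)$. Dividing each request's flow value by 8 therefore gives a feasible LP solution on $(T,b)$. Harb's algorithm routes weight at least $\frac25\cdot\frac18\,\mathrm{LP}=\mathrm{LP}/20$ in $T$.

Let $J$ consist of $b(e)$ copies of each edge $e\in T$. Then $G+J$ is outerplanar, and the cut condition holds by Theorem 3. Route $J$ in $G$, and replace each use of a tree edge by one of its own paths in this routing. After shortcutting, the selected requests are routed in $G$ within the capacities. ∎
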